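# Non-split supermanifolds over Hermitian symmetric spaces: a short proof and an exception

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be an irreducible compact Hermitian symmetric space of dimension at least 2, and let $\Omega$ be its sheaf of holomorphic forms. We give a short proof of Onishchik's classification of the non-split supermanifolds with retract $(M,\Omega)$. One lemma about roots replaces the case-by-case computation of cohomology. The proof also shows that the published statement fails for exactly one space, the three-dimensional quadric, and we obtain the correct classification there. As an example, we find the class of the $\Pi$-symmetric super-Grassmannian from its transition functions.

## 1. Introduction

A complex supermanifold determines a complex manifold and a vector bundle on it, but it cannot always be rebuilt from these data, as Green [7] showed. One therefore asks for all supermanifolds with given data, that is, with a given retract. For the cotangent bundle the retract is $(M,\Omega)$.

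The main theorem of Onishchik's paper [12, Section 5] answers this question when $M$ is an irreducible compact Hermitian symmetric space of dimension $\ge2$. It asserts that the Grassmannians $\mathrm{Gr}^n_s$ with $2\le s\le n-2$ carry a one-parameter family of non-split supermanifolds with retract $(M,\Omega)$, and that every other $M$ carries exactly one. The bulk of the proof is the computation of $H^q(M,\Omega^p\otimes\Theta)$ for $q\le 2$, where $\Theta$ is the tangent sheaf. Each value of $q$ is handled separately, by estimates on weights that depend on the Dynkin type. Harmonic forms are then used to describe the invariant classes. We know of no other proof.

Here all these groups are treated together. By Kostant's theorem, the highest weights occurring in $\Omega^p\otimes\Theta$ have the form $w(\rho+\beta)-\rho$, where $w$ has length $p$ and $\beta$ is a root. If $\rho+\beta$ is regular, at most one simple reflection is needed to make it dominant. By Bott's theorem there is thus no cohomology below degree $p-1$, and the same observation determines $H^0(M,\Omega^1\otimes\Theta)$ and $H^1(M,\Omega^2\otimes\Theta)$. Nothing more is required.

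The argument reveals an exception, which we have not seen mentioned before. **The theorem of [12] is false as printed for the quadric $Q^3\subset\mathbb{CP}^4$**, which carries infinitely many non-split supermanifolds with retract $(Q^3,\Omega)$. Theorem 4.7 proves the full statement of [12] for every other $M$ and gives the complete list for $Q^3$. The cohomology of the tangent sheaves of these supermanifolds, which is a further topic of [12], is not considered here.

The passage to abelian cohomology in Section 3 follows Green [7], Rothstein [13] and Onishchik [12]; we include a direct proof. The canonical supermanifold and the forms $\theta_2,\eta$ are Onishchik's. Combining the theorems of Kostant and Bott is a standard method for twisted forms and polyvector fields [14], [2]. Arguments like Lemma 4.3 are classical in the study of $H^q(G/B,\Theta)$; see Demazure [5]. What we add is their application to $w(\rho+\beta)$. No lemma of [12] is assumed.

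## 2. Generalities about supermanifolds

### 2.1. The retract

Let $(M,\mathcal O)$ be a complex supermanifold, and let $\mathcal J\subset\mathcal O$ be the ideal generated by the odd elements. The *retract* is the supermanifold $(M,\bigoplus_p\mathcal J^p/\mathcal J^{p+1})$. A supermanifold is *split* if it is isomorphic to its retract. Isomorphisms may induce any biholomorphic map of the base.

From now on $M$ is a connected compact complex manifold, $\operatorname{Bih}M$ is its group of biholomorphic transformations, and $\Omega=\bigoplus_p\Omega^p$. We identify $\Omega^p\otimes\Theta$ with $\mathcal Hom(\Omega^1,\Omega^p)$.

### 2.2. The tangent sheaf of $(M,\Omega)$

Let $\mathcal T_p$ be the sheaf of derivations of $\Omega$ of degree $p$. Restriction to functions gives an exact sequence of locally free sheaves
$$
0\to\Omega^{p+1}\otimes\Theta\xrightarrow{\ \iota\ }\mathcal T_p\xrightarrow{\ r\ }\Omega^p\otimes\Theta\to0 .
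$$
Here $r(t)(df)=t(f)$, and $\iota(\varphi)$ is the derivation that kills functions and equals $\varphi$ on $\Omega^1$. Since $[\iota(\varphi),d]f=\varphi(df)$, the map $\varphi\mapsto[\iota(\varphi),d]$ is a $\mathbb C$-linear right inverse of $r$. This is the Frölicher–Nijenhuis splitting [6]. Hence
$$
H^q(M,\mathcal T_p)\simeq H^q(M,\Omega^{p+1}\otimes\Theta)\oplus H^q(M,\Omega^p\otimes\Theta).\tag{1}
$$

## 3. Classification of non-split supermanifolds

### 3.1. Sheaves of automorphisms

For $k\ge1$, let $\mathcal A_k$ be the sheaf of even automorphisms $a$ of $\Omega$ such that $a-\mathrm{id}$ raises degrees by at least $2k$. It is trivial for $2k>\dim M$. The component of $a-\mathrm{id}$ of degree $2k$ is a derivation, which we call the leading term $\operatorname{lt}_k(a)$. The map
$$\operatorname{lt}_k:\mathcal A_k\to\mathcal T_{2k}$$
is a homomorphism with kernel $\mathcal A_{k+1}$, and it is invariant under conjugation by $\mathcal A_1$. For a section $t$ of $\mathcal T_{2k}$, the finite sum $e^t$ is a section of $\mathcal A_k$ with leading term $t$. Put
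$$\kappa=r\circ\operatorname{lt}_1:\mathcal A_1\to\Omega^2\otimes\Theta .$$

Let $\operatorname{Aut}T^*M$ be the group of automorphisms of the cotangent bundle covering arbitrary elements of $\operatorname{Bih}M$. It acts on $\mathcal A_1$ by conjugation.

**3.2. Theorem (Green [7]).** *The isomorphism classes of supermanifolds with retract $(M,\Omega)$ correspond bijectively to the orbits of $\operatorname{Aut}T^*M$ on $H^1(M,\mathcal A_1)$. The split supermanifold corresponds to the unit class.*

This is the usual gluing description. A cocycle glues local copies of $\Omega$ into a supermanifold whose retract is identified with $(M,\Omega)$, and the group changes the identification.

**3.3. Proposition (Linearization).** *Suppose that $H^q(M,\Omega^p\otimes\Theta)=0$ whenever $q\le p-2$. Then $\kappa_*:H^1(M,\mathcal A_1)\to H^1(M,\Omega^2\otimes\Theta)$ is bijective.*

*Proof.* By (1), the map $r$ identifies $H^1(M,\mathcal T_2)$ with $H^1(M,\Omega^2\otimes\Theta)$, and
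$$H^1(M,\mathcal T_{2k})=H^2(M,\mathcal T_{2k})=0\qquad\text{for }k\ge2 .$$
We show that $\operatorname{lt}_1$ is bijective on $H^1$. We use Stein covers, which compute the cohomology of the sheaves $\mathcal T_{2k}$.

*Injectivity.* Let $g,h$ be cocycles on one cover whose leading terms are cohomologous. Suppose that $f_{ij}=h_{ij}g_{ij}^{-1}$ lies in $\mathcal A_k$, as it does for $k=1$. The identity $f_{il}=f_{ij}\,g_{ij}f_{jl}g_{ij}^{-1}$ shows that $\operatorname{lt}_k(f)$ is a cocycle. It is a coboundary $b_i-b_j$, by assumption if $k=1$ and by the vanishing of $H^1$ if $k\ge2$. Replacing $g_{ij}$ by $e^{b_i}g_{ij}e^{-b_j}$ moves $f$ into $\mathcal A_{k+1}$. After finitely many steps, $g=h$.

*Surjectivity.* Given a cocycle $t$ with values in $\mathcal T_2$, put $g_{ij}=e^{t_{ij}}$. Suppose that $f_{ijl}=g_{ij}g_{jl}g_{il}^{-1}$ lies in $\mathcal A_k$ with $k\ge2$, as it does for $k=2$. Associativity gives
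$$f_{ijl}f_{ilm}=g_{ij}f_{jlm}g_{ij}^{-1}\,f_{ijm},$$
so $\operatorname{lt}_k(f)$ is a 2-cocycle. By the vanishing of $H^2$, it equals $b_{ij}+b_{jl}-b_{il}$ for some cochain $b$. Replacing $g_{ij}$ by $e^{-b_{ij}}g_{ij}$ preserves $\operatorname{lt}_1(g)=t$ and moves $f$ into $\mathcal A_{k+1}$. After finitely many steps, $g$ is a cocycle. ∎

**3.4. Corollary.** *Suppose in addition that $H^0(M,\Omega^1\otimes\Theta)=\mathbb C$. Then the non-split supermanifolds with retract $(M,\Omega)$ are classified by*
$$\mathbb P\big(H^1(M,\Omega^2\otimes\Theta)\big)\big/\operatorname{Bih}M .$$

*Proof.* The assumption gives $\operatorname{Aut}T^*M=\mathbb C^\times\times\operatorname{Bih}M$. The map $\kappa$ commutes with $\operatorname{Bih}M$, and conjugation by $z\in\mathbb C^\times$ multiplies it by $z^2$. Apply Theorem 3.2 and Proposition 3.3. ∎

**3.5. Example (The canonical supermanifold).** Let $J_{ij}$ be the Jacobians of the coordinate changes of an atlas, and put $\psi_{ij}=dJ_{ij}/J_{ij}$. The class $c\in H^1(M,\Omega^1)$ of this cocycle is the first Chern class of $M$, up to a non-zero constant. In particular, it is fixed by $\operatorname{Bih}M$.

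For closed 1-forms $\psi,\psi'$ we have $(\psi d)(\psi'd)=0$. Therefore $g_{ij}=\mathrm{id}+\psi_{ij}d=e^{\psi_{ij}d}$ is a cocycle with values in $\mathcal A_1$. It defines the *canonical supermanifold* of [12]. Directly from the definition of $\kappa$,
$$
\kappa_*[g]=(\theta_2)_*c,\qquad\text{where }\ \theta_2:\Omega^1\to\Omega^2\otimes\Theta,\quad \theta_2(\psi)(\varphi)=\psi\wedge\varphi .\tag{2}
$$

## 4. Applications to Hermitian symmetric spaces

### 4.1. Notation

Let $M$ be a simply connected irreducible compact Hermitian symmetric space of dimension $\ge2$. We recall its standard description [1], [8].

The group $G=(\operatorname{Bih}M)^\circ$ is simple, $M=G/P$, and $c_1(M)>0$. There is a simple root $\alpha_0$ whose coefficient grades the Lie algebra as
$$\mathfrak g=\mathfrak n_-\oplus\mathfrak r\oplus\mathfrak n_+,\qquad\mathfrak p=\mathfrak n_-\oplus\mathfrak r .$$
The subalgebras $\mathfrak n_\pm$ are abelian. At the base point $o$, the tangent space is $\mathfrak n_+$. The cotangent space is identified with $\mathfrak n_-$ by an invariant form $(\,,)$ on $\mathfrak g$. On both spaces $P$ acts irreducibly through its Levi subgroup $R$, and the highest weight of $\mathfrak n_-$ is $-\alpha_0$.

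In type $A$, the root $\alpha_0$ is arbitrary and $M$ is a Grassmannian. The other possible types are $B_l$ $(l\ge2)$, $C_l$ $(l\ge3)$, $D_l$ $(l\ge4)$, $E_6$ and $E_7$. In these, $\alpha_0$ is a long root at an end of the Dynkin diagram. Thus $\alpha_0$ has two neighbors if $M=\mathrm{Gr}^n_s$ with $2\le s\le n-2$, and one neighbor otherwise. Type $B_2$ gives the quadric $Q^3$.

Let $\rho$ be the half-sum of the positive roots, $\sigma_\alpha$ the reflection in $\alpha$, and $\sigma_0=\sigma_{\alpha_0}$. Write $\langle\beta,\alpha\rangle=2(\beta,\alpha)/(\alpha,\alpha)$. In the Weyl group $W$, with length function $\ell$, put
$$W^1=\{w\mid w^{-1}\alpha>0\text{ for all simple }\alpha\ne\alpha_0\}.$$
The only element of length 1 in $W^1$ is $\sigma_0$. The elements of length 2 are the $\sigma_0\sigma_\alpha$ with $\alpha$ a neighbor of $\alpha_0$.

### 4.2. The theorems of Bott and Kostant

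Denote by $E_\lambda$ the irreducible $R$-module with highest weight $\lambda$, and also the corresponding homogeneous bundle. We need three classical facts.

**(B)** (Bott [3].) If $\lambda+\rho$ is singular, then $E_\lambda$ has no cohomology. Otherwise write $\lambda+\rho=u(\rho+\mu)$ with $\mu$ dominant; necessarily $u\in W^1$. The cohomology of $E_\lambda$ then lies in degree $\ell(u)$ and is the irreducible $G$-module with highest weight $\mu$.

**(K)** (Kostant [9].) The module $\bigwedge^p\mathfrak n_-$ is the direct sum of the $E_{w\rho-\rho}$ over all $w\in W^1$ of length $p$.

**(T)** For any $R$-module $F$, the multiplicity of $E_{\lambda+\nu}$ in $E_\lambda\otimes F$ is at most the multiplicity of the weight $\nu$ in $F$. Indeed, a highest weight vector of $E_\lambda\otimes F$ has a non-zero component in $v_\lambda\otimes F$, where $v_\lambda$ is the highest weight vector of $E_\lambda$.

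For example, $-\alpha_0+\rho=\sigma_0\rho$, so (B) gives $H^1(M,\Omega^1)=\mathbb C\,c$.

**4.3. Lemma (On roots).** *Let $\beta$ be a non-dominant root such that $\rho+\beta$ is regular. Then there is a simple root $\alpha$ such that $\mu=\beta+\alpha$ is dominant and*
$$\rho+\beta=\sigma_\alpha(\rho+\mu).$$
*If $\mu\neq0$, then $\alpha$ and $\mu$ are short roots and $\beta$ is long.*

*Proof.* Choose a simple root $\alpha$ with $\langle\beta,\alpha\rangle<0$. The value $-1$ would make $\rho+\beta$ orthogonal to $\alpha$, and type $G_2$ does not occur. So $\langle\beta,\alpha\rangle=-2$, which gives $\sigma_\alpha(\rho+\beta)=\rho+\mu$. Moreover, either $\mu=0$, or $\beta$ is long, $\alpha$ is short, and $\mu$ is a short root orthogonal to $\alpha$.

In the second case, suppose that $\mu$ is not dominant. Since $\rho+\mu$ is regular, the same reasoning applies to $\mu$. As $\mu$ is short, it gives $\mu=-\alpha'$ with $\alpha'$ simple. Then the root $-\beta=\alpha+\alpha'$ is a sum of two orthogonal simple roots, which is impossible. ∎

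**4.4. Proposition (Cohomology of $\Omega^p\otimes\Theta$).**

1. *$H^q(M,\Omega^p\otimes\Theta)=0$ for $q\le p-2$.*
2. *$H^0(M,\Omega^1\otimes\Theta)=\mathbb C$.*
3. *If $M\ne Q^3$, then $\theta\mapsto\theta_*c$ is an isomorphism*
$$\operatorname{Hom}_G(\Omega^1,\Omega^2\otimes\Theta)\to H^1(M,\Omega^2\otimes\Theta).$$
*The dimension of these spaces is at most the number of neighbors of $\alpha_0$.*
4. *If $M=Q^3$, then $H^1(M,\Omega^2\otimes\Theta)=\mathbb C\,(\theta_2)_*c\oplus\mathbb C^5$, where $\mathbb C^5$ is the standard module of $G=\mathrm{SO}_5(\mathbb C)$.*

*Proof.* The weights of $\mathfrak n_+$ are roots and have multiplicity one. By (K) and (T), each irreducible summand $E_\lambda$ of $\Omega^p\otimes\Theta$ therefore satisfies
$$
\lambda+\rho=w(\rho+\beta),\qquad w\in W^1,\quad\ell(w)=p,\quad\beta\text{ a root},
$$
and each pair $(w,\beta)$ accounts for at most one summand.

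Suppose that $H^q(M,E_\lambda)\neq0$. Then $\rho+\beta$ is regular. The element $u$ of (B) is $w$ if $\beta$ is dominant, and is $w\sigma_\alpha$ otherwise, with $\alpha$ as in Lemma 4.3. Hence $q=\ell(u)\ge p-1$, which proves (1). If $q=p-1$, then we are in the second case, so that
$$w=u\sigma_\alpha,\qquad\beta=\mu-\alpha .$$

Let $p=1$ and $q=0$. Then $u=1$ and $\alpha=\alpha_0$. This root is not short, so $\mu=0$. There is only one such pair $(w,\beta)$, and it contributes at most a line. The identity endomorphism is a non-zero section, so (2) follows.

Let $p=2$ and $q=1$. Then $u=\sigma_0$, and $\alpha$ is a neighbor of $\alpha_0$. If $\mu\ne0$, this neighbor is short, so the type is $B_2$ or $C_l$ with $l\ge3$. In the latter type, in the usual coordinates, the dominant short root is $\mu=e_1+e_2$ and $\alpha=e_{l-1}-e_l$. Their difference is not one of the long roots $\pm2e_i$, so this type is excluded.

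Thus for $M\neq Q^3$ we have $\mu=0$ and $\lambda=\sigma_0\rho-\rho=-\alpha_0$. In other words, the only summands of $\Omega^2\otimes\Theta$ with non-zero $H^1$ are copies of $\Omega^1$, and there is at most one for each neighbor of $\alpha_0$. Since $H^1(M,\Omega^1)=\mathbb C\,c$, Schur's lemma gives (3).

For $Q^3$ we have $\alpha_0=(1,-1)$ and $\rho=(\frac32,\frac12)$, and $\sigma_0$ interchanges the coordinates. The $R$-modules $\mathfrak n_+$ and $\bigwedge^2\mathfrak n_-$ are three-dimensional, with highest weights $(1,1)$ and $(-2,1)$. By the Clebsch–Gordan formula,
$$\Omega^2\otimes\Theta=E_{(-1,2)}\oplus E_{(-1,1)}\oplus E_{(-1,0)} .$$
Adding $\rho$ to these weights gives, respectively,
$$(\tfrac12,\tfrac52)=\sigma_0(\rho+e_1),\qquad(\tfrac12,\tfrac32)=\sigma_0\rho,\qquad(\tfrac12,\tfrac12).$$
The last of these is singular, and the middle summand is $\theta_2(\Omega^1)$. Now (B) gives (4). ∎

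**4.5. Remark (The discrepancy with [12]).** In [12, Section 5] it is claimed that $G$ acts trivially on $H^1(M,\Omega^p\otimes\Theta)$ for $p\ge2$. The last step of that proof infers $(\lambda,\gamma)\ge0$ from $(\lambda+\rho,\gamma)>0$, where $\gamma$ is the sum of $\alpha_0$ and its neighbor. In type $B_2$ we have $\gamma=e_1$, and for $\lambda=(-1,2)$ these numbers are $-1$ and $\frac12$. This is how the summand $\mathbb C^5$ is lost.

Its presence can be confirmed without Bott's theorem. On $Q^3$ we have $\Theta\simeq\Omega^1(2)$ and $\Omega^2\simeq\Omega^1(-1)$. The Euler and conormal sequences give
$$\chi(\mathcal E\otimes\Omega^1(1))=5\chi(\mathcal E)-\chi(\mathcal E(1))-\chi(\mathcal E(-1))$$
for every vector bundle $\mathcal E$. Taking $\mathcal E$ trivial gives $\chi(\Omega^1(1))=0$. Taking $\mathcal E=\Omega^1$ then gives
$$\chi(\Omega^2\otimes\Theta)=5\chi(\Omega^1)-0-\chi(\Omega^2)=-6 .$$
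The group $H^3(\Omega^2\otimes\Theta)$ is dual to $H^0(\Omega^1\otimes\Omega^1)$, which vanishes because $\Theta$ is globally generated and $H^0(\Omega^1)=0$. Hence $\dim H^1(Q^3,\Omega^2\otimes\Theta)\ge6$.

### 4.6. Invariant vector-valued forms

A $G$-morphism $\theta:\Omega^1\to\Omega^2\otimes\Theta$ is determined by its value at $o$. This value is an arbitrary $R$-equivariant trilinear map $\theta(u_1,u_2,v)\in\mathfrak n_+$, alternating in $u_1,u_2\in\mathfrak n_+$, with $v\in\mathfrak n_-$. The morphism (2) becomes
$$\theta_2(u_1,u_2,v)=(u_1,v)u_2-(u_2,v)u_1 ,$$
which is non-zero because $\dim M\ge2$.

For $M=\mathrm{Gr}^n_s$, the spaces $\mathfrak n_+$ and $\mathfrak n_-$ consist of matrices of sizes $(n-s)\times s$ and $s\times(n-s)$, and we take $(u,v)=\operatorname{tr}uv$. Here there is a second equivariant map,
$$\eta(u_1,u_2,v)=u_1vu_2-u_2vu_1 .$$
If $2\le s\le n-2$, then $\theta_2$ and $\eta$ are linearly independent. Indeed, in terms of matrix units, their values at $(E_{11},E_{22},E_{11})$ are $E_{22}$ and $0$, while their values at $(E_{11},E_{22},E_{12})$ are $0$ and $E_{12}$.

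To match the notation of [12], identify $T_o^{0,1}M$ with $\mathfrak n_-$. The class $c$ is a non-zero multiple of the Kähler class, and the Kähler form at $o$ is a multiple of $(u,v)$. So, up to a fixed non-zero factor, $\theta_*c$ is the Dolbeault class of the vector-valued $(2,1)$-form that equals $\theta$ at $o$ and is invariant under the connected isometry group. We say that a supermanifold *corresponds to the form $\theta$* if its class under $\kappa_*$ is a non-zero multiple of $\theta_*c$.

**4.7. Theorem (Classification).** *Let $M$ be a simply connected irreducible compact Hermitian symmetric space of dimension $\ge2$. Up to isomorphism, the non-split supermanifolds with retract $(M,\Omega)$ are as follows.*

1. *If $M$ is neither $Q^3$ nor $\mathrm{Gr}^n_s$ with $2\le s\le n-2$, there is exactly one. It is the canonical supermanifold, and it corresponds to $\theta_2$.*
2. *If $M=\mathrm{Gr}^n_s$ with $2\le s\le n-2$, they correspond to the forms $a\theta_2+b\eta$ and are classified by $(a:b)\in\mathbb{CP}^1/\Sigma$. The group $\Sigma$ is trivial for $n\ne2s$. For $n=2s$ it has order 2 and acts by $(a:b)\mapsto(a:-b)$.*
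3. *If $M=Q^3$, they are classified by $\mathbb P(\mathbb C\oplus\mathbb C^5)/\mathrm{SO}_5(\mathbb C)$. Write $(a,x)$ for an element of $\mathbb C\oplus\mathbb C^5$, and $q$ for the invariant quadratic form on $\mathbb C^5$. The list consists of:*
   - *the canonical supermanifold, given by $x=0$;*
   - *one supermanifold given by $a=q(x)=0$;*
   - *one supermanifold with $x\ne0$ for each value of $(a^2:q(x))\in\mathbb{CP}^1$.*

*Proof.* By Proposition 4.4(1),(2), Corollary 3.4 applies. It remains to find the orbits of $\operatorname{Bih}M$ on $\mathbb P(H^1(M,\Omega^2\otimes\Theta))$.

(1) By Proposition 4.4(3), the cohomology group is the line spanned by $(\theta_2)_*c$. By formula (2), this is the class of the canonical supermanifold.

(2) By Proposition 4.4(3) and Subsection 4.6, the classes $(\theta_2)_*c$ and $\eta_*c$ form a basis, and $G$ fixes both. By Chow's theorem [4], $\operatorname{Bih}M=G$ if $n\ne2s$. If $n=2s$, then $G$ has index 2, and the other component contains the map $\tau:L\mapsto L^\perp$ defined by the standard symplectic form.

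Use the chart that sends a matrix $X$ to the column span of $\binom XI$. In it $\tau(X)=X^\top$. So $\tau$ fixes $o$ and acts by transposition on its tangent and cotangent spaces. Since $\tau$ normalizes $G$, it acts on $G$-morphisms, sending $\theta$ to
$$(u_1,u_2,v)\mapsto\theta(u_1^\top,u_2^\top,v^\top)^\top .$$
This fixes $\theta_2$ and changes the sign of $\eta$. As $\tau$ also fixes $c$, the claim follows.

(3) Here $\operatorname{Bih}M=\mathrm{SO}_5(\mathbb C)$, so Proposition 4.4(4) gives the first assertion. By Witt's theorem, this group is transitive on the non-zero vectors with any given value of $q$. If $a\ne0$, scale so that $a=1$. The orbit is then determined by whether $x=0$ and by the value $q(x)$. If $a=0$, there are two orbits, according to whether $q(x)$ vanishes. This is the stated list. ∎

## 5. The $\Pi$-symmetric super-Grassmannian

Manin's supermanifold $\Pi\mathrm{Gr}^{n|n}_{s|s}$ [10] is glued from the standard charts of $M=\mathrm{Gr}^n_s$. Each chart has an even coordinate matrix $X$ and an odd one $\Xi$, both of size $(n-s)\times s$. Let $\epsilon$ be a symbol that commutes with all coordinates and satisfies $\epsilon^2=1$. The transition functions are obtained by substituting $X+\epsilon\Xi$ into the ordinary ones,
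$$f(X)=(AX+B)(CX+D)^{-1}.$$

The following result is due to Onishchik [12], who deduced it from a computation of vector fields. For projective spaces, Noja [11] found the class from the transition functions. A direct calculation covers all Grassmannians.

**5.1. Proposition.** *For $n\ge3$ and $1\le s\le n-1$, the supermanifold $\Pi\mathrm{Gr}^{n|n}_{s|s}$ has retract $(M,\Omega)$, is non-split, and corresponds to $\eta$.*

*Proof.* Put $N=CX+D$ and $v=N^{-1}C$. Then $df_X(H)=(A-f(X)C)HN^{-1}$ and
$$f(X+H)=f(X)+df_X\big(H(I+vH)^{-1}\big).$$
Taking $H=\epsilon\Xi$ gives, modulo terms of degree $\ge3$ in $\Xi$,
$$X'=f(X)-df_X(\Xi v\Xi),\qquad\Xi'=df_X(\Xi).$$
So the retract is $(M,\Omega)$, with $\Xi=dX$. Up to sign, $\kappa$ sends the gluing cocycle to the vector-valued 2-form $dX\,v\,dX$, that is, to $(u_1,u_2)\mapsto\eta(u_1,u_2,v)$.

The morphism $\eta$ has the same expression at every point of every standard chart, because $G$ permutes the charts and contains their translations. The covector corresponding to $v$ is $\operatorname{tr}(v\,dX)=d\log\det N$. The functions $\det N$ are the transition functions of the Plücker line bundle or its dual, so these covectors represent a non-zero multiple of $c$. The class of the supermanifold is therefore a non-zero multiple of $\eta_*c$. It does not vanish, by Proposition 4.4(3), since $\eta\ne0$ for $n\ge3$. ∎
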